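\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{On the sparsest harmonic subseries that fill an open set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the set of points
\[ \Big(\sum_k\frac{1}{a_k},\sum_k\frac{1}{a_k+1},\ldots,\sum_k\frac{1}{a_k+d-1}\Big) \]
given by strictly increasing sequences of positive integers. Kova\v{c} proved that it has a non-empty interior for $d=3$. Kova\v{c} and Tao proved this for every $d$, even under the restriction $a_k^{1/\beta^k}\to\infty$ with $\beta>1$ close enough to $1$. We show that the admissible exponents are exactly those with $\beta+\beta^2+\cdots+\beta^d<d+1$. In this range the restriction removes no interior point, and the interior is the whole set up to measure zero. For every other $\beta$ the restricted set is null, and we compute its Hausdorff dimension.
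\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Fix a positive integer $d$. We say that a strictly increasing sequence of positive integers $(a_k)_{k\geq1}$ with $\sum_k1/a_k<\infty$ \emph{represents} the point
\[ \Big(\sum_{k}\frac{1}{a_k},\sum_{k}\frac{1}{a_k+1},\ldots,\sum_{k}\frac{1}{a_k+d-1}\Big)\in\R^d. \]
Let $X_d$ be the set of all represented points. For $\beta>1$, let $X_d(\beta)$ be the set of points represented by at least one sequence with $\lim_{k\to\infty}a_k^{1/\beta^k}=\infty$.

Erd\H{o}s and Graham \cite[p.~65]{EG80} reported an unpublished theorem of Erd\H{o}s and Straus that $X_2$ has an interior point, and they asked about higher dimensions; see also \cite[Problem \#268]{EP}. Kova\v{c} \cite{Kov} settled the case $d=3$. Kova\v{c} and Tao \cite[Theorem 2.8]{KT} then treated every $d$. Their proof shows that even $X_d(\beta)$ has an interior point when
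\begin{equation}\label{eq:KT}
1<\beta<\Big(\frac{2d+2}{2d+1}\Big)^{1/d}.
\end{equation}
These arguments produce a small open set. They do not tell us how much of $X_d$ is interior, or how large $\beta$ can be. We answer both questions.

\begin{theorem}\label{thm:main}
Let $d\in\N$ and let $\beta_d>1$ be the positive solution of
\begin{equation}\label{eq:betad}
\beta+\beta^2+\cdots+\beta^d=d+1.
\end{equation}
\begin{itemize}
\item[(a)] The interior of $X_d$ is dense in $X_d$ and equals the interior of the closure of $X_d$. The boundary of $X_d$ has Lebesgue measure zero.
\item[(b)] Every interior point of $X_d$ is represented by a sequence for which $\lim_{k\to\infty}a_k^{1/\beta_d^k}$ exists and belongs to $(1,\infty)$.
\item[(c)] The set $X_d(\beta_d)$ has Lebesgue measure zero.
\end{itemize}
Consequently, $X_d(\beta)$ has a non-empty interior if and only if $\beta<\beta_d$, and in that case it has the same interior as $X_d$.
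\end{theorem}

For instance, $\beta_1=2$, $\beta_2=(\sqrt{13}-1)/2$, and $\beta_3=1.1509\ldots$.

Faster growth is also governed by a sharp threshold. For a real number $s>0$ write
\[ m=\lceil s\rceil,\qquad \theta=s-m+1\in(0,1], \]
and let $\beta_s>1$ be the solution of
\begin{equation}\label{eq:betas}
(\beta-1)+(\beta^2-1)+\cdots+(\beta^{m-1}-1)+\theta(\beta^m-1)=1.
\end{equation}
This agrees with \eqref{eq:betad} when $s$ is an integer. The left-hand side is continuous and strictly increasing in both $s$ and $\beta>1$, so $s\mapsto\beta_s$ is a decreasing bijection from $(0,\infty)$ onto $(1,\infty)$. Let $\cH^s$ denote the $s$-dimensional Hausdorff measure.

\begin{theorem}\label{thm:hausdorff}
Let $d\in\N$ and $0<s\leq d$.
\begin{itemize}
\item[(a)] For every $\gamma\in(1,\infty)$, the set of points of $\R^d$ represented by sequences with
\[ \lim_{k\to\infty}a_k^{1/\beta_s^k}=\gamma \]
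has positive $\cH^s$-measure. If $s=d$, then it has a non-empty interior.
\item[(b)] The set of points of $\R^d$ represented by sequences with
\begin{equation}\label{eq:fasttail}
\liminf_{k\to\infty}\Big(\sum_{i\geq k}\frac{1}{a_i}\Big)^{1/\beta_s^k}=0
\end{equation}
has $\cH^s$-measure zero. In particular, $\cH^s(X_d(\beta_s))=0$.
\end{itemize}
\end{theorem}

Part (b) assumes nothing about the regularity of the sequence. In Section \ref{sec:concrete} we deduce the Hausdorff dimension of $X_d(\beta)$ for every $\beta$, a criterion for arbitrary growth rates, and a consequence for simultaneously rational sums.

\subsection{The approach}
Following \cite{Kov}, we describe the constructions as games played by Alice. She starts with a rapidly growing sequence of \emph{real} denominators that already has the required $d$ sums, and she turns them into integers one at a time. Fixing $d$ sums leaves one degree of freedom in a block of $d+1$ consecutive terms. She moves along the resulting curve until the first term of the block is an integer, and then she advances the block by one place. Equation \eqref{eq:betad} marks the growth at which the curve is just long enough.

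To reach every interior point, Alice also has to avoid denominators that are already in use. This is a second game, in which her opponent Bob forbids a set of integers with a bounded sum of reciprocals.

For the negative results we pass from the $d$ sums to the elementary symmetric functions of the reciprocals in the tail of the series. In these coordinates the tail lies in a thin box. Counting boxes leads to the same equation.

Section \ref{sec:warmup} explains the exponent informally. The proofs, in Sections \ref{sec:rounding}--\ref{sec:hausdorff}, do not depend on it.

\subsection{The literature}
The closest work is \cite{Kov} and \cite{KT}. We take from \cite{KT} the coordinates \eqref{eq:w}, and from both papers the scheme of hitting a target by successive corrections. The construction in \cite{KT} uses blocks of $d$ terms of comparable size, while ours has one term at each scale. Moving real variables under fixed constraints until one of them becomes an integer is the idea behind the rounding method of Beck and Fiala \cite{BF}. A survey of sets of subsums in general is \cite{GP}.

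Erd\H{o}s \cite{Erd75} proved that $\sum_k1/a_k$ is irrational if $a_k\geq k^{1+\varepsilon}$ and $\limsup_ka_k^{1/2^k}=\infty$. Barreto, Kang, Kim, Kova\v{c}, and Zhang \cite{BKKKZ} found sharp thresholds of this type for other scalar series. Theorem \ref{thm:hausdorff} is a metric, vector-valued counterpart of those results. The last step of its proof adapts the running maximum argument used in both papers, which Erd\H{o}s attributed to Borel. Our covering of thin boxes is the one that Falconer \cite{Fal88} used for self-affine sets.

In one dimension, the typical growth of greedy expansions goes back to Erd\H{o}s, R\'{e}nyi, and Sz\"{u}sz \cite{ERS}. Bounds for the measure and dimension of related sets of sums can be found in \cite{HNS,HNNS,GHK}. Our interest is in $d\geq2$.

\subsection{Notation}
For positive quantities, $f\asymp g$ means that $f=O(g)$ and $g=O(f)$. Implied constants depend only on $d$, except in Section \ref{sec:hausdorff}, where they may also depend on $s$ and $\gamma$. Put
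\[ v(x):=\Big(\frac1x,\ldots,\frac{1}{x+d-1}\Big) \]
and
\begin{equation}\label{eq:w}
w(x):=\big(w_1(x),\ldots,w_d(x)\big),\qquad w_j(x):=\frac{1}{x(x+1)\cdots(x+j-1)}.
\end{equation}
By partial fractions, $w(x)$ is the image of $v(x)$ under a fixed invertible lower triangular matrix. Our statements are unaffected by this change of coordinates, so we use whichever of $v$ and $w$ is convenient. For $x\geq1$ we have
\begin{equation}\label{eq:wsize}
\frac{x^{-j}}{j!}\leq w_j(x)\leq x^{-j},\qquad w_j(x)\leq-xw_j'(x)\leq jw_j(x).
\end{equation}
For $A\subset\N$ we write $\Sigma(A):=\sum_{n\in A}w(n)$. The first coordinate of $\Sigma(A)$ is $\sum_{n\in A}1/n$.

\section{Practice games}\label{sec:warmup}
This section is heuristic. Think of denominators that grow like $\exp(\beta^k)$.

\subsection{Game \#1}
Alice holds real numbers $x_0<x_1$, with $x_1$ much larger than $x_0$. She wants to make $x_0$ an integer while preserving $1/x_0+1/x_1$. If she changes $x_1$ by a constant factor, then $x_0$ must move by about $x_0^2/x_1$. She succeeds when this distance is large, which allows every $\beta<2$.

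\subsection{Game \#2}
Now she holds $x_0<x_1<x_2$ and must preserve both the sum and the sum of squares of $u_i=1/x_i$. The point $(u_0,u_1,u_2)$ is confined to a circle with tangent direction $(u_1-u_2,u_2-u_0,u_0-u_1)$. Changing $u_2$ by a constant factor moves $u_0$ by about $u_1u_2/u_0$, so it moves $x_0$ by about $x_0^3/(x_1x_2)$. This distance is large when $\beta+\beta^2<3$. The numbers $x_1$ and $x_2$ remain real and are handled in the following rounds.

\subsection{Game \#3}
Bob wants to show that Alice cannot do better in the plane. There are roughly $a_1\cdots a_k\approx a_{k+1}^{1/(\beta-1)}$ choices for her first $k$ terms. Let $p_1$ and $p_2$ be the sum and the sum of squares of the remaining reciprocals. Then $p_1\approx1/a_{k+1}$, while $(p_1^2-p_2)/2\approx1/(a_{k+1}a_{k+2})$. Thus $(p_1,p_2)$ lies in a region of area about $a_{k+1}^{-2-\beta}$. The total area tends to zero when $2+\beta>1/(\beta-1)$, that is, when $\beta+\beta^2>3$.

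\section{A rounding lemma}\label{sec:rounding}

\begin{lemma}\label{lm:det}
There is a constant $\Lambda_0>1$ such that, whenever $1\leq r\leq d$, $x_1\geq1$, and $x_{i+1}\geq\Lambda_0x_i$ for $1\leq i<r$, we have
\[ \Big|\det\big(x_iw_j'(x_i)\big)_{1\leq i,j\leq r}\Big|\asymp\prod_{i=1}^rx_i^{-(r+1-i)}. \]
\end{lemma}

\begin{proof}
By \eqref{eq:wsize}, the term of the determinant that corresponds to a permutation $\pi$ has absolute value $\asymp\prod_ix_i^{-\pi(i)}$. If $\pi(i)<\pi(i+1)$, then exchanging these two values multiplies the product by at least $\Lambda_0$. Hence the product for the decreasing permutation is at least $\Lambda_0$ times any other. For large $\Lambda_0$ this term is at least twice the sum of the absolute values of all the others.
\end{proof}

The next lemma describes a single move.

\begin{lemma}\label{lm:slide}
There is a constant $\Lambda\geq e^8\Lambda_0$ with the following property. Let $0\leq r\leq d$, $N_0\geq\Lambda$, and $N_{i+1}\geq\Lambda N_i$ for $0\leq i<r$. Suppose that $x_r=N_r$ and $|\log(x_i/N_i)|\leq2$ for $0\leq i<r$. Then there are smooth positive functions $x_0(t),\ldots,x_r(t)$ on $[-1,1]$, with $x_i(0)=x_i$, such that:
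\begin{itemize}
\item[(i)] $x_r(t)=N_re^t$, and $|\log(x_i(t)/x_i)|\leq1/d$ for $0\leq i<r$;
\item[(ii)] $\sum_{i=0}^rw_j(x_i(t))$ is constant for $1\leq j\leq r$;
\item[(iii)] $|x_0'(t)|\asymp N_0^{r+1}/(N_1\cdots N_r)$;
\item[(iv)] if $r<d$, then $\big|\frac{\mathrm{d}}{\mathrm{d}t}\sum_{i=0}^rw_{r+1}(x_i(t))\big|\asymp1/(N_0\cdots N_r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Work in the region of points $(y_0,\ldots,y_r)$ with $|\log(y_i/N_i)|<4$ for all $i$. There $y_0\geq1$ and $y_{i+1}\geq\Lambda_0y_i$. Consider the matrix with entries $y_lw_j'(y_l)$, whose rows are indexed by $1\leq j\leq r$ and whose columns are indexed by $0\leq l\leq r$. Let $J_i$ be the minor obtained by deleting column $i$, with $J_0=1$ if $r=0$. Lemma \ref{lm:det} gives
\[ |J_i|\asymp\prod_{l<i}N_l^{-(r-l)}\prod_{l>i}N_l^{-(r+1-l)}, \]
and therefore
\begin{equation}\label{eq:ratio}
\Big|\frac{J_i}{J_r}\Big|\asymp\prod_{l=i+1}^r\frac{N_i}{N_l}.
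\end{equation}
The implied constants do not depend on $\Lambda$. We can thus fix $\Lambda$ so large that $|J_i/J_r|\leq1/d$ for all $i<r$.

Solve the system
\[ \frac{x_i'(t)}{x_i(t)}=(-1)^{r-i}\frac{J_i}{J_r}\big(x_0(t),\ldots,x_r(t)\big),\qquad 0\leq i\leq r, \]
with the given initial values. For $|t|\leq1$ the solution satisfies (i) as long as it exists. It therefore stays in the compact set where $|\log(y_i/N_i)|\leq3$, and so it exists on all of $[-1,1]$. Property (iii) is \eqref{eq:ratio} with $i=0$.

Finally,
\[ \frac{\mathrm{d}}{\mathrm{d}t}\sum_{i=0}^rw_j(x_i(t))=\frac{1}{J_r}\sum_{i=0}^r(-1)^{r-i}x_i(t)w_j'(x_i(t))J_i. \]
The last sum is the Laplace expansion of the determinant obtained by appending the row $\big(x_i(t)w_j'(x_i(t))\big)_i$ to our matrix. For $j\leq r$ this determinant has a repeated row, which proves (ii). For $j=r+1\leq d$ its absolute value is $\asymp\prod_{i=0}^rN_i^{-(r+1-i)}$ by Lemma \ref{lm:det}. Dividing by $|J_r|$ gives (iv).
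\end{proof}

Call a real sequence $(N_k)_{k\geq k_0}$ \emph{separated} if $N_{k_0}\geq\Lambda$ and $N_{k+1}\geq\Lambda N_k$ for all $k\geq k_0$. Given such a sequence and an integer $0\leq r\leq d$, put
\[ I_k:=[e^{-2}N_k,e^2N_k],\qquad M_k:=\frac{N_k^{r+1}}{N_{k+1}\cdots N_{k+r}}. \]
Alice plays the following \emph{$r$-game}. Initially $x_k=N_k$ for all $k$. In round $k=k_0,k_0+1,\ldots$ she applies Lemma \ref{lm:slide} to the block $(x_k,\ldots,x_{k+r})$, chooses $t\in[-1,1]$, and replaces the block by its value at time $t$. After round $k$ the term $x_k$ never changes again, and we denote its final value by $a_k$.

The term $x_{k+r}$ is untouched before round $k$. Each $\log x_l$ changes at most once by at most $1$, and at most $r$ more times by at most $1/d$. So $x_l\in I_l$ at all times, and every move is legitimate. We record three facts.
\begin{itemize}
\item[(G1)] We have $a_k\in I_k$. In particular, $(a_k)$ is strictly increasing.
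\item[(G2)] The first $r$ coordinates of the \emph{current sum} $\sum_lw(x_l)$ never change. By dominated convergence, the current sum tends to $\sum_lw(a_l)$.
\item[(G3)] In round $k$, the term $x_k(t)$ moves monotonically within $I_k$ with speed $\asymp M_k$.
\end{itemize}

\begin{lemma}\label{lm:round}
There is a constant $C_1$ with the following property. Let $(N_k)_{k\geq k_0}$ be separated, define $M_k$ with $r=d$, and let $F\subset\N$ satisfy
\begin{equation}\label{eq:room}
M_k\geq C_1\big(1+|F\cap I_k|\big)\quad\text{for all }k\geq k_0.
\end{equation}
Then there are integers $a_k\in I_k\setminus F$ such that $\sum_kw(a_k)=\sum_kw(N_k)$.
\end{lemma}

\begin{proof}
Alice plays the $d$-game. If $C_1$ is large, then by (G3) the term $x_k(t)$ sweeps a closed subinterval of $I_k$ of length at least $1+|F\cap I_k|$. This subinterval contains an integer outside $F$, and she stops there. The equality of the sums follows from (G2).
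\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
We prove parts (a) and (b) here. Part (c) is the case $s=d$ of Theorem \ref{thm:hausdorff}(b), whose proof is independent of this section.

We start with the game against Bob. It is essential that Alice announces her open set $U$ before Bob announces his forbidden set $A$.

\begin{lemma}\label{lm:avoid}
For all $K,\eta>0$ there is a non-empty open set $U$, contained in the ball of radius $\eta$ about the origin of $\R^d$, with the following property. If $A\subset\N$ and $\sum_{n\in A}1/n\leq K$, then every point of $U$ equals $\Sigma(F)$ for some infinite set $F\subset\N\setminus A$.
\end{lemma}

\begin{proof}
Let $Q:=[-1,1]^d$, and let $D_N$ be the diagonal matrix with entries $N^{-1},\ldots,N^{-d}$. We first describe one round.

\begin{claim}\label{cl:greedy}
There are $q\in\R^d$ and $B>0$, depending only on $d$ and $K$, with the following property. If $N\geq B$, $z\in q+Q$, and $A'\subset\N$ satisfies $\sum_{n\in A'}1/n\leq K+1$, then there is a non-empty set $F$ of at most $B$ integers, all larger than $N$ and outside $A'$, such that
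\[ D_N^{-1}\Sigma(F)\in z+2^{-d}Q. \]
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:greedy}]
Put $H:=e^{K+3}$ and $\kappa:=2^{-d}/d$. For $P\geq1$, the reciprocals of the integers in $(P,HP]$ add up to at least $K+2$. Hence at least $P$ of these integers are outside $A'$.

Starting from $\lambda_{d+1}:=1$, define for $j=d,d-1,\ldots,1$, in this order,
\begin{gather*}
q_j:=2+\sum_{l=j+1}^dB_l,\qquad \lambda_j:=\max\Big\{H\lambda_{j+1},\frac{q_j+2}{\kappa}\Big\},\\
B_j:=d!\,(H\lambda_j)^j(q_j+1)+1.
\end{gather*}
Let $B:=B_1+\cdots+B_d$.

Alice builds $F$ in phases $j=d,d-1,\ldots,1$. In phase $j$ she adds integers from $(\lambda_jN,H\lambda_jN]\setminus A'$, one by one, until the $j$-th coordinate of $D_N^{-1}\Sigma(F)$ is at least $z_j$. Different phases use disjoint intervals.

Any integer $n>N$ contributes at most $1$ to each coordinate. So at the start of phase $j$ the $j$-th coordinate is at most $q_j-2<z_j$. By \eqref{eq:wsize}, each integer of this phase increases that coordinate by an amount between $(H\lambda_j)^{-j}/d!$ and $\lambda_j^{-j}\leq\kappa$. The phase therefore needs at least one and at most $B_j$ integers. They are available, because $B_j\leq\lambda_jN$. When the phase ends, the $j$-th coordinate lies in $[z_j,z_j+\kappa]$.

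For $i>j$ and $n>\lambda_jN$ we have $N^iw_i(n)\leq N^jw_j(n)/\lambda_j$. Thus phase $j$ adds at most $(q_j+2)/\lambda_j\leq\kappa$ to the $i$-th coordinate. After all phases, the $i$-th coordinate lies in $[z_i,z_i+i\kappa]$, as required.
\end{proof}

Fix $N\geq2B$ and put $p_i:=\sum_{l\geq i}D_{2^lN}\,q$ for $i\geq0$. Let $U$ be the interior of $p_0+D_NQ$. It lies in the required ball when $N$ is large.

Given $A$ and $u\in U$, we construct finite non-empty sets $F_0,F_1,\ldots$, disjoint from each other and from $A$, such that $|F_i|\leq B$, $\min F_i>2^iN$, and
\begin{equation}\label{eq:remainder}
u-\Sigma(F_0\cup\cdots\cup F_{i-1})\in p_i+D_{2^iN}Q.
\end{equation}
For $i=0$, \eqref{eq:remainder} holds because $u\in U$. Suppose that it holds for some $i$. Its left-hand side then equals $p_{i+1}+D_{2^iN}z$ with $z\in q+Q$. The set $A':=A\cup F_0\cup\cdots\cup F_{i-1}$ has sum of reciprocals at most $K+2B/N\leq K+1$. Claim \ref{cl:greedy}, applied at the scale $2^iN$, provides $F_i$. Since $2^{-d}D_{2^iN}Q\subset D_{2^{i+1}N}Q$, we obtain \eqref{eq:remainder} for $i+1$. Letting $i\to\infty$ gives $u=\Sigma(\bigcup_iF_i)$.
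\end{proof}

Let $Y$ be the set $X_d$ written in the coordinates \eqref{eq:w}. That is, $Y$ consists of the points $\Sigma(A)$ with $A$ infinite and $\sum_{n\in A}1/n<\infty$.

\begin{claim}\label{cl:boundary}
The interior of $Y$ is dense in $Y$, and $\partial Y$ has measure zero.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:boundary}]
Take $U$ from Lemma \ref{lm:avoid}. For $y\in Y$ with $y_1<K$, the open set $y+U$ is contained in $Y$. Since $K$ and $\eta$ are arbitrary, the interior is dense.

Now let $y\in\overline{Y}$, $y_1<K$, and $u\in U$. If $y'\in Y$ is close enough to $y$, then $y'_1<K$ and $y+u\in y'+U$. Hence $y+u$ is an interior point of $Y$. So the Borel set $E:=\{y\in\partial Y:y_1<K\}$ satisfies $(E-E)\cap U=\emptyset$. As $\eta$ is arbitrary, $E-E$ contains no neighborhood of the origin. By Steinhaus's theorem, the difference set of a set of positive measure does contain such a neighborhood. Thus $E$ is null for every $K$.
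\end{proof}

\begin{claim}\label{cl:interior}
Every interior point of $\overline{Y}$ is represented by a sequence with $\lim_ka_k^{1/\beta_d^k}\in(1,\infty)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:interior}]
Write $\beta=\beta_d$ and $R:=2\Lambda$. We will apply Lemma \ref{lm:round} to a sequence
\begin{equation}\label{eq:profile}
N_k:=NR^k\exp(\varepsilon\beta^k+\alpha_k),\qquad k\geq1,
\end{equation}
where $N\geq1$, $\varepsilon>0$, $|\alpha_k|\leq1/4$, and $\alpha_k=0$ for $k>d$. Every such sequence is separated and has $I_k\subset[N,\infty)$. By \eqref{eq:betad}, the factors involving $\varepsilon$ cancel in $M_k$, so
\begin{equation}\label{eq:Mlower}
M_k=\frac{N_k^{d+1}}{N_{k+1}\cdots N_{k+d}}\geq c_1NR^k
\end{equation}
for some $c_1>0$ depending only on $d$. Put $\delta:=c_1/(2e^3C_1)$.

Let $y$ be an interior point of $\overline{Y}$, so that $y_1>0$. Choose $0<\eta\leq\delta/2$ such that the ball of radius $\eta$ about $y$ lies in $\overline{Y}$. Take $U$ from Lemma \ref{lm:avoid} with this $\eta$ and $K=y_1$. The non-empty open set $y-U$ lies in $\overline{Y}$, so it contains a point $\Sigma(A)$. Points of $U$ have a positive first coordinate, and hence $\sum_{n\in A}1/n\leq K$. Fix $N\geq\max\{1,2C_1/c_1\}$ so large that
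\[ \sum_{n\in A,\ n\geq N}\frac1n\leq\frac\delta2\qquad\text{and}\qquad y-\Sigma(A)-\sum_{k\geq1}w(NR^k)\in U. \]
By Lemma \ref{lm:avoid}, the last point is $\Sigma(A')$ for a set $A'$ disjoint from $A$. Its first coordinate shows that $\sum_{n\in A'}1/n\leq\eta$. The set $G:=A\cup A'$ therefore satisfies
\begin{equation}\label{eq:decomp}
y=\Sigma(G)+\sum_{k\geq1}w(NR^k),\qquad\sum_{n\in G,\ n\geq N}\frac1n\leq\delta.
\end{equation}

Next we replace $G$ by a finite subset and the geometric sequence by \eqref{eq:profile}. By Lemma \ref{lm:det} and the inverse function theorem, the points
\[ \sum_{k=1}^dw(NR^ke^{\alpha'_k}),\qquad\alpha'\in[-1/8,1/8]^d, \]
cover an open ball $V$ about $\sum_{k=1}^dw(NR^k)$. By \eqref{eq:decomp}, we can fix a finite set $F\subset G$ such that $y-\Sigma(F)-\sum_{k>d}w(NR^k)\in V$. By dominated convergence, $y-\Sigma(F)-\sum_{k>d}w(N_k)\in V$ for all small $\varepsilon>0$. Take the corresponding $\alpha'$ and set $\alpha_k:=\alpha'_k-\varepsilon\beta^k$ for $k\leq d$. For small $\varepsilon$ we have $|\alpha_k|\leq1/4$, and
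\[ y=\Sigma(F)+\sum_{k\geq1}w(N_k). \]

It remains to check \eqref{eq:room}. The interval $I_k$ can meet $F$ only when $k\leq k^*$, for some $k^*$ that is independent of $\varepsilon$ and $\alpha$. We may assume that $\varepsilon\beta^{k^*}\leq3/4$. Then $N_k\leq eNR^k$ for $k\leq k^*$, and \eqref{eq:decomp} gives
\[ |F\cap I_k|\leq e^2N_k\delta\leq e^3\delta NR^k=\frac{c_1NR^k}{2C_1}. \]
Together with \eqref{eq:Mlower} and $N\geq2C_1/c_1$, this proves \eqref{eq:room} for all $k$.

Lemma \ref{lm:round} now yields integers $a_k\in I_k\setminus F$ with $y=\Sigma(F\cup\{a_1,a_2,\ldots\})$. For large $k$, the $k$-th smallest element of this set is $a_{k-|F|}$, and
\[ \lim_{k\to\infty}a_{k-|F|}^{1/\beta^k}=\exp\big(\varepsilon\beta^{-|F|}\big)\in(1,\infty). \qedhere \]
\end{proof}

Claim \ref{cl:interior} proves part (b). It also shows that the interior of $\overline{Y}$ is contained in $Y$, so it equals the interior of $Y$. With Claim \ref{cl:boundary}, this proves part (a). For the last sentence of the theorem, note that the sequences in (b) satisfy $a_k^{1/\beta^k}\to\infty$ for every $1<\beta<\beta_d$, while $X_d(\beta)\subset X_d(\beta_d)$ for $\beta\geq\beta_d$.

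\section{Proof of Theorem \ref{thm:hausdorff}}\label{sec:hausdorff}
Throughout this section, $\beta=\beta_s$, and $m,\theta$ are as in \eqref{eq:betas}.

\subsection{Proof of part (a)}
Projection onto the first $m$ coordinates maps the set in question onto the corresponding set in $\R^m$, and it does not increase $\cH^s$. So we may assume that $d=m$. We use the coordinates \eqref{eq:w}.

Let $r:=\lfloor s\rfloor$, let $k_0$ be large, and put
\[ N_k:=e^{k+\alpha_k}\gamma^{\beta^k},\qquad k\geq k_0, \]
where $|\alpha_k|\leq1$, and $\alpha_k=0$ for $k\geq k_0+r$. These sequences are separated once $k_0$ is large. All estimates below are uniform in $\alpha$. If $r\geq1$, then Lemma \ref{lm:det} shows that the vector $y\in\R^r$ formed by the first $r$ coordinates of $\sum_{k\geq k_0}w(N_k)$ covers a non-empty open set as $\alpha$ varies.

Any integers $a_k\in I_k$, $k\geq k_0$, satisfy $a_k^{1/\beta^k}\to\gamma$. We complete them to a strictly increasing sequence by setting $a_k:=k$ for $k<k_0$. This translates all sums by the same vector, so we ignore these terms.

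Suppose first that $s=d$. Then $r=d$, and \eqref{eq:betad} gives $M_k\asymp e^k$. For large $k_0$, Lemma \ref{lm:round} applies with $F=\emptyset$. Hence a whole open set is represented.

Now suppose that $s$ is not an integer, so that $r=d-1$ and $0<\theta<1$. Fix $\alpha$, and hence $y$. Alice plays the $r$-game, and we study the values that the last coordinate can take. Put $L_k:=1/(N_k\cdots N_{k+r})$. By \eqref{eq:betas},
\begin{align*}
\log M_k&=\theta(\beta^m-1)\beta^k\log\gamma+k+O(1),\\
\log(L_k/L_{k+1})&=(\beta^m-1)\beta^k\log\gamma+O(1).
\end{align*}
Consequently, as $k\to\infty$,
\begin{equation}\label{eq:three}
M_k\to\infty,\qquad\frac{M_kL_{k+1}}{L_k}\to0,\qquad M_k\Big(\frac{L_{k+1}}{L_k}\Big)^\theta\to\infty.
\end{equation}

By (G3), there is a constant $c>0$ such that in round $k$, whatever happened before, Alice has at least $b_k:=\lfloor cM_k\rfloor$ times $t$ at which $x_k(t)$ is an integer. Any two of these times are at least $c/M_k$ apart. We let her choose among exactly $b_k$ of them. For large $k_0$, \eqref{eq:three} gives
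\begin{equation}\label{eq:bk}
b_k\asymp M_k,\qquad b_k\geq(L_k/L_{k+1})^\theta\qquad\text{for all }k\geq k_0.
\end{equation}

Let $z$ be the last coordinate of the current sum. By Lemma \ref{lm:slide}(iv), in round $k$ it moves monotonically with speed $\asymp L_k$. So different choices in this round give values of $z$ that are at least $3\delta_k$ apart, where
\[ \delta_k:=c'L_k/M_k=c'N_k^{-m-1} \]
and $c'>0$ is a constant. All later rounds together change $z$ by $O(\sum_{l>k}L_l)=O(L_{k+1})$. For large $k_0$ this is at most $\delta_k$, by \eqref{eq:three}. Therefore two plays that first differ in round $k$ give limiting values of $z$ that are at least $\delta_k$ apart. Note that $\delta_k$ decreases to $0$.

Let $Z$ be the compact set of all limiting values. Let $\nu$ be the distribution of the limit when Alice chooses uniformly at random in every round. Take an interval $I$ of length $0<\rho<\delta_{k_0}$, and find $k>k_0$ with $\delta_k\leq\rho<\delta_{k-1}$. All plays whose limit lies in $I$ agree before round $k$, and they use at most $2\rho/\delta_k$ different choices in round $k$. Since $b_k\delta_k\asymp L_k$, \eqref{eq:bk} gives
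\[ \nu(I)\leq\frac{\min\{1,2\rho/(b_k\delta_k)\}}{b_{k_0}\cdots b_{k-1}}=O\bigg(\frac{(\rho/L_k)^\theta}{(L_{k_0}/L_k)^\theta}\bigg)=O\big((\rho/L_{k_0})^\theta\big). \]
Summing this bound over any fine cover of $Z$ shows that $\cH^\theta(Z)>0$.

If $r=0$, we are done. Otherwise we use the slicing inequality \cite[Theorem 7.7]{Mat}: for every $E\subset\R^{r+1}$,
\[ \int_{\R^r}^*\cH^\theta\big(\{z:(y,z)\in E\}\big)\,\mathrm{d}y=O\big(\cH^{r+\theta}(E)\big), \]
where the integral is an upper integral. Let $E$ be the set of represented points. By (G2), the integrand is positive for all $y$ in a non-empty open set. Hence $\cH^s(E)>0$, and part (a) is proved.

\subsection{Proof of part (b)}
Now $d\geq m$ is arbitrary, and we use the original coordinates $v$. Put $\omega_1=\cdots=\omega_{m-1}=1$ and $\omega_m=\theta$, so that
\begin{equation}\label{eq:omega}
\sum_{j=1}^m\omega_j=s,\qquad\sum_{j=1}^m\omega_j\beta^j=s+1.
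\end{equation}
Let $\cH^s_\infty(E)$ be the infimum of $\sum_i(\operatorname{diam}E_i)^s$ over all countable covers $(E_i)$ of $E$. This set function is countably subadditive and has the same null sets as $\cH^s$.

Let $\mathcal{N}$ be the set of integer vectors $n=(n_1,\ldots,n_m)$ with all $n_j\geq\log(2d)$. For $n\in\mathcal{N}$ define
\[ \phi(n):=\sum_{j=1}^m\omega_j(n_1+\cdots+n_j). \]
Let $\mathcal{T}(n)$ be the set of sums $\sum_{i\geq1}v(y_i)$ over all positive sequences $(y_i)$ that satisfy $\sum_{i\geq j}1/y_i\leq e^{-n_j}$ for $1\leq j\leq m$.

\begin{claim}\label{cl:cover}
We have $\cH^s_\infty(\mathcal{T}(n))=O(e^{-\phi(n)})$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:cover}]
Put $h_j:=e^{-(n_1+\cdots+n_j)}$, so that $1>h_1>\cdots>h_m$. Given a sequence $(y_i)$ as above, consider the entire function
\[ f(t):=\prod_{i\geq1}\Big(1+\frac{t}{y_i}\Big)=1+\sum_{j\geq1}\sigma_jt^j,\qquad\sigma_j=\sum_{i_1<\cdots<i_j}\frac{1}{y_{i_1}\cdots y_{i_j}}. \]
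Then $\sum_iv(y_i)=\big(f'(t)/f(t)\big)_{t=0}^{d-1}$. In the sum defining $\sigma_j$ we have $i_l\geq l$, so $0\leq\sigma_j\leq h_j$ for $j\leq m$. Also $\sigma_{j+1}\leq\sigma_1\sigma_j\leq\sigma_j/(2d)$ for all $j$.

Let $P(t):=1+\sigma_1t+\cdots+\sigma_mt^m$. On $[0,d-1]$, the above bounds show that $f-P$ and $f'-P'$ are $O(h_m)$, that $P'=O(1)$, and that $f,P\geq1$. Hence $\sum_iv(y_i)$ lies within $O(h_m)$ of
\[ \Phi(\sigma_1,\ldots,\sigma_m):=\big(P'(t)/P(t)\big)_{t=0}^{d-1}. \]
The map $\Phi$ is Lipschitz on $[0,1]^m$. The box $\prod_j[0,h_j]$ can be covered by $O(\prod_{j<m}(h_j/h_m))$ cubes of side $h_m$. So $\mathcal{T}(n)$ can be covered by the same number of balls of radius $O(h_m)$, and
\[ \cH^s_\infty(\mathcal{T}(n))=O\big(h_1\cdots h_{m-1}h_m^\theta\big)=O(e^{-\phi(n)}). \qedhere \]
\end{proof}

For $k\geq2$, let $E_k$ be the union of the sets $v(a_1)+\cdots+v(a_k)+\mathcal{T}(n)$ over all $(a_1,\ldots,a_k)\in\N^k$ and $n\in\mathcal{N}$ such that
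\begin{equation}\label{eq:bad}
(1-k^{-2})\phi(n)\geq(1+k^{-2})\log(a_1\cdots a_k)+k^2.
\end{equation}
Condition \eqref{eq:bad} implies
\[ e^{-\phi(n)}\leq e^{-k^2}(a_1\cdots a_k)^{-1-k^{-2}}e^{-\phi(n)/k^2}. \]
We have $\sum_{a\geq1}a^{-1-k^{-2}}\leq1+k^2$ and $\phi(n)\geq\theta(n_1+\cdots+n_m)$. Claim \ref{cl:cover} thus gives
\[ \cH^s_\infty(E_k)=O\big(e^{-k^2}(1+k^2)^kk^{2m}\big). \]
This is summable in $k$. Therefore the set $E$ of points that belong to infinitely many $E_k$ satisfies $\cH^s(E)=0$.

\begin{claim}\label{cl:growth}
If $(a_k)$ represents a point outside $E$, then it does not satisfy \eqref{eq:fasttail}.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:growth}]
Define
\[ T_k:=\sum_{i\geq k}\frac1{a_i},\qquad\tau_k:=\max\{0,\log(1/T_k)\},\qquad S_k:=\tau_1+\cdots+\tau_k, \]
and
\[ \Delta_k:=\sum_{j=1}^m\omega_jS_{k+j}-(s+1)S_k=\sum_{j=1}^m\omega_j(S_{k+j}-S_k)-S_k. \]
We need to show that $\tau_k/\beta^k$ is bounded. Note that $\tau_k$ is non-decreasing and tends to infinity.

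Let $k$ be large and put $n_j:=\lfloor\tau_{k+j}\rfloor$. The represented point lies in the set $v(a_1)+\cdots+v(a_k)+\mathcal{T}(n)$ but not in $E_k$, so \eqref{eq:bad} fails. Since $\phi(n)=\Delta_k+S_k+O(1)$, we obtain
\begin{equation}\label{eq:good}
\Delta_k+S_k\leq\big(1+O(k^{-2})\big)\log(a_1\cdots a_k)+O(k^2).
\end{equation}
We distinguish two cases.

\emph{Case 1: $T_{k+m}\leq T_k/2$.} Then $T_k/2\leq T_k-T_{k+m}\leq m/a_k$. For every $i\leq k$ it follows that $T_i\leq(k+2m)/a_i$, and so $\log a_i\leq\tau_i+\log(k+2m)$. Thus $\log(a_1\cdots a_k)\leq S_k+O(k^2)$, and \eqref{eq:good} gives
\begin{equation}\label{eq:case1}
\Delta_k\leq O(k^{-2}S_k+k^2).
\end{equation}

\emph{Case 2: $T_{k+m}>T_k/2$.} Then $\tau_{k+j}\leq\tau_k+\log2$ for $1\leq j\leq m$. As $k$ is large,
\begin{equation}\label{eq:case2}
\Delta_k-\Delta_{k-1}=\sum_{j=1}^m\omega_j\tau_{k+j}-(s+1)\tau_k\leq s\log2-\tau_k\leq0.
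\end{equation}

By \eqref{eq:omega}, we can factor
\[ \sum_{j=1}^m\omega_jt^j-(s+1)=\sum_{j=1}^m\omega_j(t^j-\beta^j)=(t-\beta)\sum_{i=0}^{m-1}g_it^i, \]
where all coefficients $g_i$ are positive. The numbers $W_k:=\sum_{i=0}^{m-1}g_iS_{k+i}$ then satisfy
\begin{equation}\label{eq:W}
W_{k+1}=\beta W_k+\Delta_k,\qquad W_k\geq g_0S_k.
\end{equation}
Let $\mu_k:=\max\{1,W_1/\beta,\ldots,W_k/\beta^k\}$, so that $S_k\leq\beta^k\mu_k/g_0$. Choose $k_1$ so large that, for $k\geq k_1$, the case analysis above applies and $k^{-2}\beta^k$ is increasing. There is a constant $C$, which may depend on the sequence, such that
\begin{equation}\label{eq:Delta}
\Delta_k\leq Ck^{-2}\beta^k\mu_k\quad\text{for all }k\geq k_1.
\end{equation}
Indeed, a large $C$ takes care of $k=k_1$ and, by \eqref{eq:case1}, of all $k$ in Case 1. In Case 2 the bound passes from $k-1$ to $k$ by \eqref{eq:case2}, because the right-hand side of \eqref{eq:Delta} is increasing.

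From \eqref{eq:W} and \eqref{eq:Delta} we get $\mu_{k+1}\leq(1+Ck^{-2})\mu_k$ for $k\geq k_1$. So $(\mu_k)$ is bounded. Since $\tau_k\leq S_k\leq\beta^k\mu_k/g_0$, the claim follows.
\end{proof}

Every point represented by a sequence with \eqref{eq:fasttail} thus belongs to the $\cH^s$-null set $E$. Finally, suppose that $a_k^{1/\beta^k}\to\infty$. For each $\Gamma>1$ and all large $k$ we have $\sum_{i\geq k}1/a_i\leq\sum_{i\geq k}\Gamma^{-\beta^i}\leq2\Gamma^{-\beta^k}$, so \eqref{eq:fasttail} holds. Hence $X_d(\beta_s)\subset E$. This completes the proofs of Theorem \ref{thm:hausdorff} and of Theorem \ref{thm:main}(c).

\section{Concrete consequences}\label{sec:concrete}

\begin{corollary}\label{cor:all}
Let $d\in\N$, and put $\beta_0:=\infty$.
\begin{itemize}
\item[(a)] If $0\leq r<d$ is an integer and $\beta_{r+1}\leq\beta<\beta_r$, then $X_d(\beta)$ has Hausdorff dimension
\[ r+\frac{r+1-(\beta+\beta^2+\cdots+\beta^r)}{\beta^{r+1}-1}. \]
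\item[(b)] Let $\varepsilon>0$ and let $G_k\geq k^{1+\varepsilon}$ be real numbers. Consider the set of points of $\R^d$ represented by sequences with $a_k\geq G_k$ for all large $k$. This set has a non-empty interior if $\sup_kG_k^{1/\beta_d^k}<\infty$, and it has measure zero otherwise.
\item[(c)] For every $\gamma>1$ there is a strictly increasing sequence of positive integers with $a_k^{1/\beta_d^k}\to\gamma$ such that $\sum_k1/(a_k+j)$ is rational for each $0\leq j<d$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By \eqref{eq:betas}, the displayed number is the $s\in(r,r+1]$ with $\beta_s=\beta$. Theorem \ref{thm:hausdorff}(b) shows that the dimension is at most $s$. If $0<s'<s$, then $\beta_{s'}>\beta$. So $X_d(\beta)$ contains the set from Theorem \ref{thm:hausdorff}(a) with the parameter $s'$, and its dimension is at least $s'$.

(b) If the supremum is finite, apply Theorem \ref{thm:hausdorff}(a) with $s=d$ and any larger number $\gamma$. Otherwise every sequence under consideration has $\limsup_ka_k^{1/\beta_d^k}=\infty$. For large $k$,
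\[ \sum_{i\geq k}\frac1{a_i}\leq\sum_{i\geq1}\min\{a_k^{-1},i^{-1-\varepsilon}\}\leq C_\varepsilon a_k^{-\varepsilon/(1+\varepsilon)}. \]
Hence \eqref{eq:fasttail} holds with $s=d$, and Theorem \ref{thm:hausdorff}(b) applies.

(c) The open set from Theorem \ref{thm:hausdorff}(a) with $s=d$ contains a rational point.
\end{proof}

In the three-dimensional problem of Erd\H{o}s and Graham, for example, $X_3(\beta)$ has a non-empty interior exactly when $\beta<\beta_3$, and
\[ \dim_{\mathrm{H}}X_3(\beta)=\begin{cases}
2+\dfrac{3-\beta-\beta^2}{\beta^3-1}&\text{if }\beta_3\leq\beta\leq\beta_2,\\[3mm]
1+\dfrac{2-\beta}{\beta^2-1}&\text{if }\beta_2\leq\beta\leq2,\\[3mm]
\dfrac{1}{\beta-1}&\text{if }\beta\geq2.
\end{cases} \]
The following table compares the sharp exponent with the earlier range.
\[ \begin{array}{c|cccc}
 & d=2 & d=3 & d=4 & d\to\infty\\ \hline
\text{bound in \eqref{eq:KT}} & 1.0954\ldots & 1.0455\ldots & 1.0266\ldots & 1+(\tfrac12+o(1))d^{-2}\\
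\beta_d & 1.3027\ldots & 1.1509\ldots & 1.0912\ldots & 1+(2+o(1))d^{-2}
\end{array} \]

Corollary \ref{cor:all}(c) raises the exponent in \cite[Corollary 2.9]{KT} from the range \eqref{eq:KT} to $\beta_d$. For $d=2$ it concerns Erd\H{o}s's question of how fast a sequence with two rational sums can grow \cite[Problem \#265]{EP}. We have not checked the informal discussion of that question on the website, and we claim no priority for this planar special case. We also do not determine the optimal exponent for rational sums when $d\geq2$, since a null set may contain rational points. Theorem \ref{thm:main}(c) does show that no exponent above $\beta_d$ can be obtained by filling a set of positive measure.

\begin{thebibliography}{99}

\bibitem{BKKKZ}
K.~Barreto, J.~Kang, S.~Kim, V.~Kova\v{c}, and S.~Zhang, \emph{Irrationality of rapidly converging series: a problem of Erd\H{o}s and Graham}, arXiv:2601.21442.

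\bibitem{BF}
J.~Beck and T.~Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. \textbf{3} (1981), 1--8.

\bibitem{EP}
T.~F. Bloom, \emph{Erd\H{o}s problems}, \url{https://www.erdosproblems.com}.

\bibitem{Erd75}
P.~Erd\H{o}s, \emph{Some problems and results on the irrationality of the sum of infinite series}, J. Math. Sci. \textbf{10} (1975), 1--7.

\bibitem{EG80}
P.~Erd\H{o}s and R.~L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'{e}matique 28, Geneva, 1980.

\bibitem{ERS}
P.~Erd\H{o}s, A.~R\'{e}nyi, and P.~Sz\"{u}sz, \emph{On Engel's and Sylvester's series}, Ann. Univ. Sci. Budapest. E\"{o}tv\"{o}s Sect. Math. \textbf{1} (1958), 7--32.

\bibitem{Fal88}
K.~J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 339--350.

\bibitem{GP}
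S.~G{\l}\k{a}b and F.~Prus-Wi\'{s}niowski, \emph{Achievement sets -- current results and open problems}, arXiv:2512.17285.

\bibitem{GHK}
M.~Gravgaard, J.~Han\v{c}l, and S.~Kristensen, \emph{Lower bounds for the Hausdorff dimension of expressible sets}, arXiv:2605.26839.

\bibitem{HNNS}
J.~Han\v{c}l, R.~Nair, L.~Novotn\'{y}, and J.~\v{S}ustek, \emph{On the Hausdorff dimension of the expressible set of certain sequences}, Acta Arith. \textbf{155} (2012), 85--90.

\bibitem{HNS}
J.~Han\v{c}l, R.~Nair, and J.~\v{S}ustek, \emph{On the Lebesgue measure of the expressible set of certain sequences}, Indag. Math. (N.S.) \textbf{17} (2006), 567--581.

\bibitem{Kov}
V.~Kova\v{c}, \emph{On the set of points represented by harmonic subseries}, Amer. Math. Monthly (2025), arXiv:2405.07681.

\bibitem{KT}
V.~Kova\v{c} and T.~Tao, \emph{On several irrationality problems for Ahmes series}, Acta Math. Hungar. \textbf{175} (2025), arXiv:2406.17593.

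\bibitem{Mat}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
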